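\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\surj}{surj}
\DeclareMathOperator{\gsr}{gsr}
\DeclareMathOperator{\csr}{csr}

\begin{document}
\title[Homotopical Stable Ranks]{Homotopical Stable Ranks of Pullbacks and Suspensions: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Vaidyanathan's estimates for the general and connected
stable ranks of a pullback of C*-algebras, and of his formula for the general
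stable rank of $C(\Sigma X)\otimes A$. All the pullback estimates come from one
operation on a path of unimodular vectors.
\end{abstract}

\maketitle

Rieffel \cite{rieffel} attached to a unital C*-algebra two numbers that record
when a unimodular vector is a column of an invertible matrix. The \emph{general
stable rank} $\gsr$ allows any invertible matrix, while the \emph{connected
stable rank} $\csr$ requires one that is connected to the identity. Both are
homotopy invariants, and Nica \cite{nica} developed their theory in parallel
under the name \emph{homotopical stable ranks}.

Their behaviour under pullbacks was studied by Vaidyanathan \cite{vaid}. The
goal of this note is to give simpler proofs of the two main theorems of that
paper. The first concerns a pullback of unital C*-algebras along unital
$*$-homomorphisms
\begin{equation}\label{eqn:pullback}
\vcenter{\xymatrix{
A\ar[r]\ar[d] & B\ar[d]^{\delta} \\
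C\ar[r]^{\gamma} & D
}}
\end{equation}
Write $\T D=C(\T)\otimes D$. The numbers $\inj_X$, $\inj_0$ and $\surj_1$ below
measure when homotopy classes of maps into $GL_n$ stabilize (see Definition
\ref{defn:inj}).

\begin{thm}[Vaidyanathan]\label{thm:main_pullback}
If $\gamma$ or $\delta$ is surjective, then
\begin{align*}
\gsr(A)&\leq\max\{\csr(B),\csr(C),\gsr(\T D)\},\\
\csr(A)&\leq\max\{\csr(B),\csr(C),\csr(\T D)\}.
\end{align*}
If in addition $K_1(D)=0$, then
\[
\gsr(A)\leq\max\{\gsr(B),\gsr(C),\gsr(\T D)\}.
\]
These estimates remain true with $\inj_0(D)$ in place of $\gsr(\T D)$, and with
$\max\{\inj_0(D),\surj_1(D)\}$ in place of $\csr(\T D)$.
\end{thm}

The last sentence gives the finer forms of the estimates,
\cite[Theorems 2.8 and 2.14]{vaid}. The second theorem concerns the reduced
suspension $\Sigma X$ of a pointed space $X$.

\begin{thm}[Vaidyanathan]\label{thm:main_suspension}
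If $A$ is a unital C*-algebra and $X$ is a pointed compact Hausdorff space, then
\[
\gsr(C(\Sigma X)\otimes A)=\max\{\gsr(A),\inj_X(A)\}.
\]
\end{thm}

In \cite{vaid}, the estimates for $\gsr$ are obtained from Milnor's patching of
projective modules, and the first of them is proved again by patching matrices.
The estimate for $\csr$, later reused in \cite{nirbhay}, adds a second
correction to the patched matrix. This needs a lifting lemma for loops, which
rests on an auxiliary algebra of paths and a surjectivity theorem of Pedersen.
The terms involving $\T D$ are then reached through a long exact homotopy
sequence. Theorem \ref{thm:main_suspension} is deduced from a description of
all projective modules over $C(\Sigma X)\otimes A$.

We deform the unimodular vector instead of patching matrices or modules. One may
assume that the vector has the form $(e,c)$, where $e$ is the last basis vector.
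A path from $e$ to $c$ over $C$ becomes a \emph{loop} over $D$, that is, a
unimodular vector over $\T D$. We complete this loop to an invertible matrix,
lift the matrix to $C$, and divide the path by the lift. The result is a path
over $A$, and all the estimates of Theorem \ref{thm:main_pullback} follow from
it (Proposition \ref{prop:key}). The only tools are the two standard facts in
Lemma \ref{lem:basic}, whose proofs we include.

The ingredients have precedents. Reduction to the form $(e,c)$ is the usual
first step in estimating the ranks of an extension (see
\cite[Section 12]{nica}). Correction by a matrix lifted from $D$ occurs in
\cite[Theorems 2.11 and 2.14]{vaid}, which are the arguments closest to ours,
and division by a completed loop is used in \cite[Lemma 2.6]{vaid} to compare
free and based homotopies. Proposition \ref{prop:completion} is a direct form of
the exactness of the homotopy sequence of the last column fibration of Corach
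and Larotonda \cite{corach}, as used by Rieffel \cite{rieffel2}. Likewise,
Proposition \ref{prop:key} is the familiar argument that controls $\pi_0$ of a
fibre by $\pi_1$ of the base, carried out for $Lg_n(C)\to Lg_n(D)$.

\section{Preliminaries}

\subsection{Stable Ranks}

Let $R$ be a unital C*-algebra. A column $v\in R^n$ is \emph{unimodular} if
$wv=1$ for some row $w$, and $Lg_n(R)$ is the space of such columns. The group
$GL_n(R)$ and its identity component $GL_n^0(R)$ act on $Lg_n(R)$. Put
$e=(0,\ldots,0,1)^{t}$. We call $g\in GL_n(R)$ a \emph{completion} of $v$ if
$ge=v$.

\begin{defn}
The rank $\gsr(R)$ is the least $n\geq1$ such that $GL_m(R)$ is transitive on
$Lg_m(R)$ for all $m\geq n$; that is, every $v\in Lg_m(R)$ has a completion. The
rank $\csr(R)$ is defined in the same way with $GL_m^0(R)$ in place of
$GL_m(R)$.
\end{defn}

Here and below, the least element of the empty set is $\infty$. Part (1) of the
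following well-known lemma is in \cite[Section 8]{rieffel}.

\begin{lemma}\label{lem:basic}
Let $R$ and $Q$ be unital C*-algebras.
\begin{enumerate}
\item The orbits of $GL_n^0(R)$ in $Lg_n(R)$ are the path components.
\item A surjective $*$-homomorphism $R\to Q$ maps $GL_n^0(R)$ onto $GL_n^0(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $wv=1$ and $v'$ is close to $v$, then $1+(v'-v)w$ lies in $GL_n^0(R)$ and
sends $v$ to $v'$. So the orbits partition $Lg_n(R)$ into open, path connected
sets.

(2) The group $GL_n^0(Q)$ is generated by exponentials, and exponentials lift.
\end{proof}

\subsection{Notational Conventions}

Put $\I=[0,1]$, and regard $\T$ as $\I$ with its endpoints identified to a base
point. For $Y$ compact Hausdorff we identify $C(Y)\otimes R$ with $C(Y,R)$, and
we write $\I R=C(\I,R)$ and $\T R=C(\T,R)$. A surjection $R\to Q$ induces a
surjection $C(Y,R)\to C(Y,Q)$, as the image is dense and closed. Homomorphisms
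are applied entrywise and pointwise without change of notation.

A column $v$ is unimodular exactly when $v^*v$ is invertible. Indeed, $wv=1$
gives $1\leq\|w\|^2v^*v$, and conversely one can take $w=(v^*v)^{-1}v^*$. Hence
\[
Lg_n(C(Y,R))=C(Y,Lg_n(R)),\qquad\text{just as}\qquad
GL_n(C(Y,R))=C(Y,GL_n(R)).
\]
The base points of $Lg_n(R)$ and $GL_n(R)$ are $e$ and $1$, and $[X,Z]_*$ is the
set of based homotopy classes of based maps $X\to Z$. We embed $GL_{n-1}(R)$ in
$GL_n(R)$ by $a\mapsto\operatorname{diag}(a,1)$, with $GL_0(R)=\{1\}$.

\begin{defn}[\cite{vaid}]\label{defn:inj}
For a pointed compact Hausdorff space $X$, let $\inj_X(R)$ be the least $n\geq1$
such that $[X,GL_{m-1}(R)]_*\to[X,GL_m(R)]_*$ is injective for all $m\geq n$.
Define $\surj_X(R)$ similarly, with ``surjective'' for ``injective''. When
$X=\Sph^k$, these are written $\inj_k(R)$ and $\surj_k(R)$.
\end{defn}

\subsection{Based Completions}

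\begin{rem}\label{rem:based}
Let $g\in GL_n(C(Y,R))$ be a completion of a based map $u:(Y,y_0)\to Lg_n(R)$.
Then $g(y_0)$ fixes $e$, so $g\,g(y_0)^{-1}$ is a \emph{based} completion of
$u$. It lies in $GL_n^0(C(Y,R))$ if $g$ does.
\end{rem}

We regard a based map on $\Sigma X$ as a map on $\I\times X$ that sends
$(\{0,1\}\times X)\cup(\I\times\{x_0\})$ to the base point, where $x_0$ is the
base point of $X$.

\begin{prop}\label{prop:completion}
The map $[X,GL_{n-1}(R)]_*\to[X,GL_n(R)]_*$ is injective if and only if every
based map $\Sigma X\to Lg_n(R)$ has a based completion.
\end{prop}
\begin{proof}
The stabilizer $H\subset GL_n(R)$ of $e$ consists of the matrices
$\left(\begin{smallmatrix}a&0\\ r&1\end{smallmatrix}\right)$ with
$a\in GL_{n-1}(R)$. Scaling the row $r$ to zero is a deformation retraction of
$H$ onto $GL_{n-1}(R)$. So injectivity means that the group homomorphism
$[X,H]_*\to[X,GL_n(R)]_*$ has trivial kernel.

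Suppose the kernel is trivial, and let $u:\Sigma X\to Lg_n(R)$ be based. The
maps $(t,x)\mapsto u(st,x)$, $s\in\I$, join $e$ to $u$ in
$Lg_n(C(\I\times X,R))$. By Lemma \ref{lem:basic}(1), $u=fe$ for some
$f:\I\times X\to GL_n(R)$. Multiply $f(t,x)$ on the right by $f(0,x)^{-1}$, and
then multiply the new $f(t,x)$ on the right by the new $f(t,x_0)^{-1}$. Both
factors fix $e$, so $fe=u$ still holds, and now $f(0,x)=f(t,x_0)=1$. Thus $f$ is
a based homotopy from $1$ to the $H$-valued map $f(1,\cdot)$. By hypothesis,
there is a based homotopy $h$ in $H$ with the same ends. Then $fh^{-1}$ is a
based completion of $u$.

Conversely, let $f$ be a based homotopy in $GL_n(R)$ from $1$ to an $H$-valued
map. Then $fe$ is a based map on $\Sigma X$. If $g$ is a based completion of it,
then $g^{-1}f$ is a based homotopy in $H$ with the same ends as $f$. So the
kernel is trivial.
\end{proof}

\section{Homotopical Stable Ranks of Pullbacks}

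Fix the diagram \eqref{eqn:pullback}, so that
$A=\{(b,c)\in B\oplus C:\delta(b)=\gamma(c)\}$. The estimates are symmetric in
$B$ and $C$, so we assume that $\gamma$ is surjective. The projection $A\to B$
is then surjective as well. We write matrices and columns over $A$ as pairs with
a common image over $D$. Such a pair is invertible exactly when both members
are. By the criterion on $v^*v$, the same holds for unimodularity.

\begin{prop}\label{prop:key}
Let $v=(b,c)\in Lg_n(A)$, where $b$ and $c$ can be joined to $e$ by paths in
$Lg_n(B)$ and $Lg_n(C)$ respectively.
\begin{enumerate}
\item If every based loop in $Lg_n(D)$ has a based completion, then
$v\in GL_n(A)e$.
\item If these completions can be chosen in $GL_n^0(\T D)$, then
$v\in GL_n^0(A)e$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:basic}, $b$ has a completion in $GL_n^0(B)$, and this lifts to
some $U\in GL_n^0(A)$. Replacing $v$ by $U^{-1}v$ changes neither the hypotheses
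nor the conclusions, so we may assume that $v=(e,c)$. Then $\gamma(c)=e$.

Let $p$ be a path from $e$ to $c$ in $Lg_n(C)$. Its image $\gamma(p)$ is a based
loop in $Lg_n(D)$, so it has a based completion $g$. We lift $g$ to a path $f$
in $GL_n(C)$ by Lemma \ref{lem:basic}(2). In case (1) we use the surjection
$\I C\to\I D$; here $g\in GL_n^0(\I D)$ because $g(0)=1$. In case (2) we use the
surjection $\T C\to\T D$, so that $f$ is a loop. After replacing $f$ by
$f\,f(0)^{-1}$, we have
\[
\gamma(f)=g,\qquad f(0)=1,\qquad\text{and, in case (2),}\quad f(1)=1.
\]
Now $\gamma(f^{-1}p)=g^{-1}ge=e$, and therefore
\[
t\longmapsto\bigl(e,\;f(t)^{-1}p(t)\bigr)
\]
is a path in $Lg_n(A)$. It runs from $e$ to $W^{-1}v$, where $W=(1,f(1))$
belongs to $GL_n(A)$ because $\gamma(f(1))=g(1)=1$. By Lemma \ref{lem:basic}(1),
$v\in W\,GL_n^0(A)e$. This proves (1). In case (2) we have $W=1$.
\end{proof}

It remains to check the hypotheses of this proposition. The next two theorems
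together give Theorem \ref{thm:main_pullback}.

\subsection{General Stable Rank}

\begin{thm}\label{thm:gsr}
We have $\inj_0(D)\leq\gsr(\T D)$ and
\[
\gsr(A)\leq\max\{\csr(B),\csr(C),\inj_0(D)\}.
\]
If $K_1(D)=0$, then $\gsr(A)\leq\max\{\gsr(B),\gsr(C),\inj_0(D)\}$.
\end{thm}
\begin{proof}
Since $\Sigma\Sph^0=\T$, Proposition \ref{prop:completion} says that
$n\geq\inj_0(D)$ exactly when, for all $m\geq n$, every based loop in $Lg_m(D)$
has a based completion. By Remark \ref{rem:based}, this holds if
$n\geq\gsr(\T D)$, which proves the first inequality. If
$n\geq\max\{\csr(B),\csr(C)\}$, then $Lg_n(B)$ and $Lg_n(C)$ are path connected,
so the second inequality follows from Proposition \ref{prop:key}(1).

Now let $K_1(D)=0$ and $n\geq\max\{\gsr(B),\gsr(C),\inj_0(D)\}$. Then
$\pi_0(GL_n(D))$ injects into $\varinjlim_m\pi_0(GL_m(D))=K_1(D)$, so $GL_n(D)$
is connected. Any $v\in Lg_n(A)$ has the form $(Se,Te)$ with $S\in GL_n(B)$ and
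$T\in GL_n(C)$. Lift $\delta(S)^{-1}\gamma(T)$ to $T_0\in GL_n^0(C)$. Then
$(S,TT_0^{-1})$ lies in $GL_n(A)$ and sends $(e,T_0e)$ to $v$. Proposition
\ref{prop:key}(1) applies to $(e,T_0e)$, so $v\in GL_n(A)e$.
\end{proof}

\subsection{Connected Stable Rank}

\begin{thm}\label{thm:csr}
Let $N$ be either $\csr(\T D)$ or $\max\{\inj_0(D),\surj_1(D)\}$. Then
\[
\csr(A)\leq\max\{\csr(B),\csr(C),N\}.
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:key}(2), it is enough to show that for $n\geq N$ every
based loop $\ell$ in $Lg_n(D)$ has a based completion in $GL_n^0(\T D)$. For
$N=\csr(\T D)$, this is the definition of $\csr$ together with Remark
\ref{rem:based}. For the other value of $N$, Proposition \ref{prop:completion}
provides a based completion $g$ of $\ell$. Since $n\geq\surj_1(D)$, the loop $g$
is homotopic to a based loop $k$ in $GL_{n-1}(D)$. As $k$ fixes $e$, the loop
$gk^{-1}\in GL_n^0(\T D)$ is again a based completion of $\ell$.
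\end{proof}

\section{Tensor Products by $C(\Sigma X)$}

For $A=\C$, Theorem \ref{thm:main_suspension} goes back to the clutching
argument in Nica's proof of \cite[Proposition 5.5]{nica}. For a general unital
C*-algebra $A$, we read it off from Proposition \ref{prop:completion}.

\begin{proof}[Proof of Theorem \ref{thm:main_suspension}]
Fix $m\geq1$. We claim that every map $\Sigma X\to Lg_m(A)$ has a completion if
and only if both of the following hold:
\begin{enumerate}
\item[(a)] every vector in $Lg_m(A)$ has a completion;
\item[(b)] every based map $\Sigma X\to Lg_m(A)$ has a based completion.
\end{enumerate}
If every map has a completion, then (a) follows by completing a constant map and
evaluating at a point, and (b) follows from Remark \ref{rem:based}. Conversely,
given $u:\Sigma X\to Lg_m(A)$, use (a) to choose a completion $S\in GL_m(A)$ of
the value of $u$ at the base point. Then $S^{-1}u$ is based, so it has a
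completion $g$ by (b), and $Sg$ completes $u$.

By the claim, $n\geq\gsr(C(\Sigma X)\otimes A)$ if and only if (a) and (b) hold
for all $m\geq n$. For (a) this means $n\geq\gsr(A)$, and for (b) it means
$n\geq\inj_X(A)$, by Proposition \ref{prop:completion}.
\end{proof}

\section{Examples}

Two examples show that each part of Proposition \ref{prop:key} needs its
hypothesis on loops.

\begin{ex}[cf.\ {\cite[Example 2.1]{vaid}}]
Glue two disks along their boundary, so that $A=C(\Sph^5)$, $B=C=C(\D^5)$ and
$D=C(\Sph^4)$. Then $\csr(B)=\csr(C)=1$, whereas $\gsr(A)=4$ by
\cite[Proposition 5.5]{nica}. Thus $\inj_0(D)$ cannot be omitted from Theorem
\ref{thm:gsr}, even when $K_1(D)=0$.
\end{ex}

\begin{ex}
Take $B=\C$, $C=C(\I)$ and $D=\C\oplus\C$, with $\delta$ the diagonal map and
$\gamma$ evaluation at the endpoints. Then $A=C(\T)$ and
$\csr(B)=\csr(C)=\inj_0(D)=1$. Let $n=1$ and $v=(1,c)$, where
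$c(s)=\exp(2\pi is)$. In the proof of Proposition \ref{prop:key} one may take
$p(t)(s)=f(t)(s)=\exp(2\pi ist)$, which gives $W=v$. This element has winding
number one, so it is not in $GL_1^0(A)$, and $\csr(A)\geq2$. Thus $\surj_1(D)$
cannot be omitted from Theorem \ref{thm:csr}.
\end{ex}

\end{document}
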